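\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gaussian mixtures: entropy comparison from one linear inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\it Gaussian mixture} is a centered Gaussian random variable whose variance has been chosen at random. Eskenazis, Nayar and Tkocz showed that the R\'enyi entropy of any order $\alpha\geq1$ of a weighted sum of i.i.d.\ Gaussian mixtures is a Schur concave function of the squared weights. We derive their theorem from a pointwise inequality which is linear in the density, and so needs to be checked only for a single Gaussian. For Shannon entropy, the only estimate in the proof is one application of $\log x\leq x-1$. The same computation covers all $\alpha\geq1$, identifies the equality cases and recovers a concavity theorem of Eskenazis and Gavalakis.
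\end{abstract}

\maketitle

\section{Introduction}

Among random variables of a given variance the Gaussian has the largest entropy, so one expects a weighted sum of i.i.d.\ random variables to gain entropy as its weights become more balanced. This can fail even for symmetric log-concave summands (see \cite{MNT20}, \cite{Luo26}). The entropy theorem of Eskenazis, Nayar and Tkocz \cite{ENT18} confirms the expectation for the following class, and the aim of this note is to simplify its proof.

\begin{definition}
A Gaussian mixture is a random variable distributed as $YZ$, where $Y$ and $Z$ are independent, $Y$ is positive and $Z$ is standard Gaussian.
\end{definition}

If $\nu$ is the law of $Y$, then conditioning on $Y$ shows that $YZ$ has density
\begin{equation} \label{eq:density}
f(x)=\int_0^\infty \varphi_y(x)\diff\nu(y), \qquad \mbox{where } \ \varphi_y(x)=\frac{1}{\sqrt{2\pi}\,y}e^{-x^2/(2y^2)}.
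\end{equation}
For $x\neq0$ we have $0<\varphi_y(x)\leq 1/|x|$, so $f(x)$ is positive and finite.

\subsection{Entropy comparison}
The Shannon entropy and the R\'enyi entropy of order $\alpha>1$ of a random variable $X$ with density $f$ are
$$h_1(X)=\ent(X)=-\E\log f(X) \qquad \mbox{and} \qquad h_\alpha(X)=\frac{1}{1-\alpha}\log\int_\R f^\alpha.$$
For $u,v\in\R^n$, the majorization $u\preceq v$ means that, for each $k$, the sum of the $k$ largest coordinates of $u$ is at most the corresponding sum for $v$, with equality when $k=n$.

\begin{theorem}[{\cite[Theorem~8]{ENT18}}] \label{thm:main}
Fix $\alpha\geq1$ and i.i.d.\ Gaussian mixtures $X_1,\ldots,X_n$. If $a,b\in\R^n\setminus\{0\}$ satisfy $(a_1^2,\ldots,a_n^2)\preceq(b_1^2,\ldots,b_n^2)$, then
\begin{equation} \label{eq:main}
h_\alpha\Big(\sum_{i=1}^n a_iX_i\Big)\geq h_\alpha\Big(\sum_{i=1}^n b_iX_i\Big)
\end{equation}
whenever both sides are finite.
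\end{theorem}

A unit vector $a$ satisfies $(\frac1n,\ldots,\frac1n)\preceq(a_1^2,\ldots,a_n^2)\preceq(1,0,\ldots,0)$. Thus, under the same finiteness assumption, the theorem contains the bounds
$$\ent(X_1)\leq\ent\Big(\sum_{i=1}^n a_iX_i\Big)\leq\ent\Big(\frac{1}{\sqrt n}\sum_{i=1}^n X_i\Big).$$

The earlier proofs known to us are the original one, its summary by Bartczak, Nayar and Zwara \cite{BNZ21}, and the proof of a stronger statement by Eskenazis and Gavalakis \cite{EG24}. They share a scheme which goes back to Karlin and Rinott \cite{KR81} and Yu \cite{Yu08}. Writing $f$ and $g$ for the densities of the two sums in \eqref{eq:main}, it has three stages.
\begin{enumerate}
\item[(i)] H\"older's inequality shows that $x\mapsto f(\sqrt x)$ is log-convex.
\item[(ii)] Jensen's inequality, or its consequence due to Marshall and Proschan \cite{MP65}, compares the entropy of $f$ with a mixed integral, $\int g\log f$ or $\int gf^{\alpha-1}$.
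\item[(iii)] The mixed integral is compared with the entropy of $g$, by the variational formula for entropy if $\alpha=1$ and by H\"older's inequality again if $\alpha>1$.
\end{enumerate}

Our proof does not pass through these mixed integrals. We write down an inequality for one Gaussian density which is linear in that density, and therefore holds for all mixtures. It contains a free multiplier, and one choice of the multiplier gives the theorem. For Shannon entropy, the three stages are thereby replaced by a single use of $\log x\leq x-1$. For $\alpha>1$ the same computation needs two more tangent line bounds, so there the saving is more modest: the tools are lighter and no separate argument is required. The proof occupies Section \ref{sec:proof}, where we also explain its origin in the data processing inequality.

\subsection{Equality cases and concavity}
Since every estimate in the proof is pointwise, it is easy to see when equality occurs.

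\begin{proposition} \label{prop:equality}
In the setting of Theorem \ref{thm:main}, suppose that $X_1$ is not Gaussian and that the two sides of \eqref{eq:main} are finite and equal. Then $(a_1^2,\ldots,a_n^2)$ is a permutation of $(b_1^2,\ldots,b_n^2)$.
\end{proposition}

The argument also applies to summands with different distributions.

\begin{proposition} \label{prop:concavity}
Fix $\alpha\geq1$ and independent Gaussian mixtures $X_1,\ldots,X_n$. If the entropies involved are finite, then
$$N(t)=\exp\Big(2h_\alpha\Big(\sum_{i=1}^n\sqrt{t_i}X_i\Big)\Big)$$
is a concave function of $t\in[0,\infty)^n\setminus\{0\}$.
\end{proposition}

This is the entropy power form of \cite[Theorem~2]{EG24}, which states that $\log N$ is concave on the standard simplex. Both propositions are proven in Section \ref{sec:further}.

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We use majorization in its standard equivalent form, due to Rado \cite{Rad52} (see also \cite{MO79}): $u\preceq v$ if and only if $u$ is a convex combination of the vectors obtained by permuting the coordinates of $v$.

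\medskip

\noindent{\it Proof of Theorem \ref{thm:main}.}
Write $X_i=Y_iZ_i$ with all factors independent, the $Y_i$ positive and identically distributed and the $Z_i$ standard Gaussian. By assumption, there is a random permutation $\pi$ such that $\E b_{\pi(i)}^2=a_i^2$ for all $i$. Take $\pi$ and a standard Gaussian $Z$ independent of each other and of the $Y_i$, and set
$$S=\Big(\sum_{i=1}^n a_i^2Y_i^2\Big)^{1/2}Z \qquad \mbox{and} \qquad T=\Big(\sum_{i=1}^n b_{\pi(i)}^2Y_i^2\Big)^{1/2}Z.$$
Given the $Y_i$, the sum $\sum a_iX_i$ is centered Gaussian with variance $\sum a_i^2Y_i^2$, so it has the law of $S$. Likewise $\sum b_iX_i$ has the law of $T$, because the $Y_i$ are i.i.d. Let $f$ and $g$ be the densities of the Gaussian mixtures $S$ and $T$. If $\E_\pi$ denotes the finite average over $\pi$, with the $Y_i$ and $Z\neq0$ held fixed, then
\begin{equation} \label{eq:coupling}
\E_\pi T^2=S^2.
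\end{equation}

Let $\varphi$ be a centered Gaussian density. Since $\log\varphi(x)$ is affine in $x^2$, \eqref{eq:coupling} gives $\E_\pi\log\varphi(T)=\log\varphi(S)$. Hence, for any positive random variable $R$, the bound $\log x\leq x-1$ yields
\begin{equation} \label{eq:linear}
\varphi(S)\,\E_\pi\log R=\varphi(S)\,\E_\pi\log\frac{R\varphi(T)}{\varphi(S)}\leq\E_\pi[R\varphi(T)]-\varphi(S).
\end{equation}
The two ends of \eqref{eq:linear} are linear in $\varphi$, so by \eqref{eq:density} the inequality between them holds with $f$ in place of $\varphi$. Choose $R=(f(S)/g(T))^{1/\alpha}$. Using Bernoulli's inequality $\alpha(x-1)\leq x^\alpha-1$, which is an identity for $\alpha=1$, we obtain
\begin{equation} \label{eq:chain}
\E_\pi\log\frac{f(S)}{g(T)}=\alpha\,\E_\pi\log R\leq\alpha\,\E_\pi\Big[\frac{Rf(T)}{f(S)}-1\Big]\leq\E_\pi\Big[\Big(\frac{Rf(T)}{f(S)}\Big)^{\alpha}-1\Big].
\end{equation}
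After multiplication by $f(S)^{\alpha-1}$ this reads
\begin{equation} \label{eq:key}
\E_\pi\Big[f(S)^{\alpha-1}\log\frac{f(S)}{g(T)}\Big]\leq\E_\pi\Big[\frac{f(T)^\alpha}{g(T)}\Big]-f(S)^{\alpha-1}.
\end{equation}

As $T$ has density $g$ and $S$ has density $f$, both terms on the right have expectation $\int f^\alpha<\infty$. The right-hand side of \eqref{eq:key} therefore has mean zero. For $\alpha=1$ the left-hand side has mean $\ent(T)-\ent(S)$, and \eqref{eq:main} follows. For $\alpha>1$, since $u\log(u/v)\geq u-v$ for $u,v>0$, the left-hand side is at least
$$\frac{1}{\alpha-1}\E_\pi\big[f(S)^{\alpha-1}-g(T)^{\alpha-1}\big].$$
Taking expectations gives $\int f^\alpha\leq\int g^\alpha$, which is \eqref{eq:main}. \hfill$\Box$

\medskip

\begin{remark}
For $\alpha=1$ the proof is a pointwise version of the following argument, which uses no formula for the densities. Let $W=(\sum a_i^2Y_i^2)^{1/2}$, and assume in this remark that $\log W$ is integrable, so that all terms below are finite. Draw $W'$ from the conditional law of $W$ given $S$, conditionally independently of $T$. Then $(W',S)$ has the law of $(W,S)$, so given $W'$ the variable $S$ is centered Gaussian. By \eqref{eq:coupling} we have $\E[T^2\,|\,S,W']=\E[T^2\,|\,S]=S^2$, so $T$ and $S$ have the same second moment given $W'$. Writing $I$ for mutual information, we get
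$$\ent(T)=\ent(T\,|\,W')+I(W';T)\leq\ent(S\,|\,W')+I(W';S)=\ent(S).$$
The conditional entropies are ordered because Gaussians maximize entropy for a given second moment. The informations are ordered by data processing along the Markov chain $W'\to S\to T$ (see \cite{CT06} for both facts). For a precedent in spirit, see Rioul's proof of the entropy power inequality by data processing \cite{Rio11}.
\end{remark}

\begin{remark}
Several ingredients above are borrowed. Representing both sums with a single Gaussian factor is the starting point of \cite{ENT18} and \cite{EG24}, and averaging over permutations is the mechanism behind \cite{MP65}. Optimizing over $R$ in the inequality \eqref{eq:linear} for $f$ would return the log-convexity in stage (i), much as in the classical derivation of H\"older's inequality from the arithmetic-geometric mean inequality. The step we have not found in earlier proofs is to leave $R$ free and then build it from the second density $g$.
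\end{remark}

\section{Equality cases and concavity} \label{sec:further}

We keep the notation of Section \ref{sec:proof}.

\medskip

\noindent{\it Proof of Proposition \ref{prop:equality}.}
If the entropies are equal, then the left-hand side of \eqref{eq:key} is bounded below by a random variable of mean zero, while the right-hand side has mean zero. Hence, almost surely, equality holds in \eqref{eq:key} and throughout \eqref{eq:chain}. Let $\nu$ be the law of $(\sum a_i^2Y_i^2)^{1/2}$. The first inequality in \eqref{eq:chain} came from integrating \eqref{eq:linear} with respect to $\nu$, and $\log x=x-1$ only at $x=1$. So, almost surely,
$$R\varphi_y(T)=\varphi_y(S) \qquad \mbox{for $\nu$-almost every } y.$$
Since $X_1$ is not Gaussian, the $Y_i^2$ are not constant, and by independence no nontrivial linear combination of them is constant. In particular $\nu$ is not a point mass, so the last identity holds for two distinct values of $y$. Dividing one instance by the other gives $T^2=S^2$. Thus, if $\sigma$ is a permutation with $\mathbb P(\pi=\sigma)>0$, then
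$$\sum_{i=1}^n\big(b_{\sigma(i)}^2-a_i^2\big)Y_i^2=0$$
almost surely, and all the coefficients must vanish. \hfill$\Box$

\medskip

\noindent{\it Proof of Proposition \ref{prop:concavity}.}
Write $X_i=Y_iZ_i$ as before, where the $Y_i$ may now have different laws. Let $S_t=(\sum t_iY_i^2)^{1/2}Z$, which is distributed as $\sum\sqrt{t_i}X_i$, and let $f_t$ be its density. Given nonzero $s,t\in[0,\infty)^n$ and $\lambda\in(0,1)$, let $\pi$ now be an independent random vector equal to $s$ with probability $\lambda$ and to $t$ otherwise. The pair $S=S_{\lambda s+(1-\lambda)t}$, $T=S_\pi$ satisfies \eqref{eq:coupling}. Hence \eqref{eq:key} holds with $f=f_{\lambda s+(1-\lambda)t}$ and with $f_\pi(T)$ in place of $g(T)$, and its right-hand side still has mean zero. For $\alpha=1$ and $\alpha>1$ respectively, we obtain
$$\ent(S)\geq\lambda\,\ent(S_s)+(1-\lambda)\ent(S_t) \qquad \mbox{and} \qquad \int_\R f^\alpha\leq\lambda\int_\R f_s^\alpha+(1-\lambda)\int_\R f_t^\alpha.$$
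In both cases $N(\lambda s+(1-\lambda)t)\geq\min\{N(s),N(t)\}$. The function $N$ is positive and homogeneous of degree one. Applying the last inequality to $s/N(s)$ and $t/N(t)$ with $\lambda=N(s)/(N(s)+N(t))$ gives $N(s+t)\geq N(s)+N(t)$, and concavity follows by homogeneity. \hfill$\Box$

\end{document}
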